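\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[headings]{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dd}{\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Rotating gSQG patches in the disc]{A short construction of time periodic patches for the generalized surface quasi-geostrophic equation in the disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hmidi, Xue and Xue on rotating patches for the generalized SQG equation in the unit disc with $\alpha\in(0,1)$. After a change of variables, the boundary functional is a convergent power series in a Wiener algebra. The linear frequencies are monotone by the Dirichlet principle, and the implicit function theorem concludes. The argument needs no restriction linking $\alpha$, the radius of the patch and its symmetry, and it produces real analytic boundaries.
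\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider the inviscid generalized surface quasi-geostrophic (gSQG) equation in the unit disc $\DD\subset\RR^2$,
\begin{equation}\label{eq:gSQG}
\begin{cases}
\partial_t\omega+u\cdot\nabla\omega=0, & (t,x)\in[0,\infty)\times\DD,\\
u=-\nabla^\perp(-\Delta)^{-1+\frac\alpha2}\omega .
\end{cases}
\end{equation}
Here $\alpha\in(0,1)$, $\nabla^\perp=(-\partial_2,\partial_1)$, and the fractional power is the spectral power of the Dirichlet Laplacian. The planar version of this model \cite{CFMR} lies between the Euler equation ($\alpha=0$) and the SQG equation ($\alpha=1$). A \emph{V-state}, or rotating patch, is a solution of the form $\omega(t)=\mathbf 1_{e^{i\Omega t}D}$. It is $m$-fold symmetric if $e^{2i\pi/m}D=D$.

For the planar Euler equation, $m$-fold V-states near a disc were found numerically by Deem and Zabusky \cite{DZ78} and constructed by Burbea \cite{Bur82}; see also \cite{HMV13}. The planar gSQG equation was treated by Hassainia and Hmidi \cite{HH15} for $\alpha\in(0,1)$. Castro, C\'ordoba and G\'omez-Serrano \cite{CCG16,CCG16b} covered $\alpha\in[1,2)$ and proved that the boundaries are analytic. The Euler equation in the disc was studied by de la Hoz, Hassainia, Hmidi and Mateu \cite{DHHM}.

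For \eqref{eq:gSQG}, Hmidi, Xue and Xue \cite[Theorem 1.1]{HXX} proved that $m$-fold V-states bifurcate from $\mathbf 1_{b\DD}$, $0<b<1$, in each of the three regimes
\begin{equation}\label{eq:regimes}
b^2\leqslant\tfrac{1-\alpha}{2-\alpha/2},\qquad m\geqslant m^*(\alpha,b),\qquad \alpha<\alpha^*(b).
\end{equation}
Their proof uses heat kernel bounds, a long series of H\"older estimates for singular integrals, and a study of the frequencies based on Sneddon's formula. The conditions \eqref{eq:regimes} come from this last step. The same authors later developed a general theory for completely monotone kernels \cite{HXX2}, which is also presented in the monograph \cite{Hmi26}. It gives all symmetries for convolution kernels. The effect of the wall is handled there as a perturbation, which recovers the case of large $m$ for \eqref{eq:gSQG}.

Our purpose is to give a short and self-contained proof of the theorem of \cite{HXX}. Let $K$ be the integral kernel of $(-\Delta)^{-1+\frac\alpha2}$. As in \cite{HXX}, we describe the boundary of the patch by $\theta\mapsto R(\theta)e^{i\theta}$ with $R\triangleq\sqrt{b^2+2r}$. The V-state equation is then
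\begin{equation}\label{eq:F}
F(\Omega,r)\triangleq\partial_\theta\big(\Omega r+\Psi(r)\big)=0,\qquad
\Psi(r)(\theta)\triangleq\int_0^{2\pi}\!\!\int_0^{R(\eta)}K\big(R(\theta)e^{i\theta},\rho e^{i\eta}\big)\rho\,\dd\rho\,\dd\eta .
\end{equation}
Writing $x_{n,k}$ for the $k$-th positive zero of the Bessel function $J_n$, we set
\begin{equation}\label{eq:Omega}
\Omega^\alpha_{m,b}\triangleq2\sum_{k\geqslant1}x_{0,k}^{\alpha-2}\frac{J_1^2(x_{0,k}b)}{J_1^2(x_{0,k})}
-2\sum_{k\geqslant1}x_{m,k}^{\alpha-2}\frac{J_m^2(x_{m,k}b)}{J_{m+1}^2(x_{m,k})}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $\alpha\in(0,1)$, $b\in(0,1)$ and let $m\geqslant1$ be an integer. There exist $a>0$ and real analytic maps $s\mapsto\Omega(s)\in\RR$ and $s\mapsto r_s\in C^{2-\alpha}(\TT)$ on $(-a,a)$ such that
\[
\Omega(0)=\Omega^\alpha_{m,b},\qquad r_0=0,\qquad F(\Omega(s),r_s)=0,
\]
and
\begin{equation}\label{eq:expansion}
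r_s(\theta)=s\cos(m\theta)+s\sum_{n\geqslant2}b_{nm}(s)\cos(nm\theta),\qquad
\sum_{n\geqslant2}e^{nm}|b_{nm}(s)|\leqslant C|s| .
\end{equation}
For $s\neq0$, the curve $\theta\mapsto\sqrt{b^2+2r_s(\theta)}\,e^{i\theta}$ is real analytic and bounds a non-radial $m$-fold symmetric V-state of \eqref{eq:gSQG} with angular velocity $\Omega(s)$.
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} contains \cite[Theorem 1.1]{HXX}, including the estimate $b_{nm}=O(s)$, and shows that none of the conditions \eqref{eq:regimes} is needed. We have not found this unrestricted statement in the literature.
\end{remark}

The proof rests on three observations.
\begin{itemize}
\item The regular part of $K$ is the restriction of a harmonic function of five variables, so it is analytic. This replaces the heat kernel estimates.
\item When $\Psi$ is written as an integral over the fixed disc, its integrand is a power series in $R-b$, a translate of $R-b$ and a difference quotient. In a Wiener algebra, every term is bounded by the same integrable weight $|1-w|^{-1-\alpha}$. This replaces the H\"older estimates, and the linearized operator is inverted by dividing Fourier coefficients.
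\item The second series in \eqref{eq:Omega} is a positive superposition of maxima of Rayleigh quotients, which visibly decrease with $m$. This replaces Sneddon's formula and the asymptotic analysis of the frequencies.
\end{itemize}

Several ingredients come from earlier work. The formulation \eqref{eq:F}, the frequencies \eqref{eq:Omega} and the splitting of $K$ with a $C^\infty$ remainder are due to \cite{HXX}. Analyticity of the regular part of spectral Green kernels was recently proved by Liang and Wang \cite{LW26} through derivative estimates. Our proof of it uses Balakrishnan's resolvent formula \cite{Bal60} and the classical device of adding a variable. The idea of writing the spectrum as a positive superposition of monotone sequences appears in \cite{HXX2}, with Bernstein's theorem in place of resolvents. Analytic dependence of potentials on the domain is a familiar principle, see for instance \cite{LR04}, and so is the use of Wiener algebras for interfaces \cite{DR88}. The final rescaling is that of Crandall and Rabinowitz \cite{CR71}. In the proofs we quote only textbook facts on second order elliptic equations, Bessel functions and analytic maps.

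Section \ref{sec:tools} collects the tools, and Section \ref{sec:boundary} moves the boundary equation to the fixed disc. In Section \ref{sec:reg} we show that $\Psi$ is analytic and compute its differential at $0$. Section \ref{sec:spec} contains the spectral study and the proof of Theorem \ref{thm:main}.

\medskip
\noindent\textbf{Notation.} We identify $\RR^2$ with $\mathbb C$ and write $\TT=\RR/2\pi\ZZ$. The parameters $\alpha$ and $b$ are fixed, and $\Omega_n\triangleq\Omega^\alpha_{n,b}$. Constants $C$ may depend on $\alpha$, $b$ and $m$.

\section{Tools}\label{sec:tools}

\subsection{The Green function}
We shall use twice the elementary formula
\begin{equation}\label{eq:stieltjes}
\lambda^{-1+\frac\alpha2}=\kappa\int_0^\infty\frac{\mu^{\alpha-1}}{\lambda+\mu^2}\,\dd\mu,\qquad\lambda>0,\qquad\kappa\triangleq\tfrac2\pi\sin\tfrac{\pi\alpha}2>0 .
\end{equation}

\begin{lemma}\label{lem:kernel}
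There are $c_\alpha>0$ and a real analytic function $H$ on $\DD\times\DD$ such that
\[
K(x,y)=c_\alpha|x-y|^{-\alpha}-H(x,y).
\]
Moreover, $K(Ox,Oy)=K(x,y)$ for every orthogonal map $O$ of $\RR^2$.
\end{lemma}

\begin{proof}
Let $E(|x|)$ be the decaying fundamental solution of $1-\Delta$ in $\RR^2$. The function $E$ is positive and decreasing, has a logarithmic singularity at $0$, and decays exponentially. For $\mu>0$, the Dirichlet Green function of $\mu^2-\Delta$ in $\DD$ is
\[
G_\mu(x,y)=E(\mu|x-y|)-H_\mu(x,y),
\]
where $H_\mu(\cdot,y)$ solves $\Delta H_\mu=\mu^2H_\mu$ in $\DD$ and equals $E(\mu|\cdot-y|)$ on $\partial\DD$. The function $G_\mu$ is nonnegative, symmetric in $(x,y)$, and invariant under orthogonal maps. By the maximum principle, $H_\mu(x,y)$ is continuous in $(\mu,x,y)$ and
\begin{equation}\label{eq:Hmu}
0\leqslant H_\mu(x,y)\leqslant E\big(\mu(1-|y|)\big).
\end{equation}
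The spectral theorem and \eqref{eq:stieltjes} give $K=\kappa\int_0^\infty\mu^{\alpha-1}G_\mu\,\dd\mu$, which proves the invariance. By scaling, the term $E(\mu|x-y|)$ contributes $c_\alpha|x-y|^{-\alpha}$ with $c_\alpha=\kappa\int_0^\infty\mu^{\alpha-1}E(\mu)\,\dd\mu$. Hence $H(x,y)=U(x,y,0)$, where
\[
U(x,y,\tau)\triangleq\kappa\int_0^\infty\mu^{\alpha-1}H_\mu(x,y)\cos(\sqrt2\,\mu\tau)\,\dd\mu .
\]
By \eqref{eq:Hmu}, this integral converges locally uniformly on $\DD\times\DD\times\RR$. By symmetry, $\Delta_xH_\mu=\Delta_yH_\mu=\mu^2H_\mu$. The integrand is therefore annihilated by $\Delta_x+\Delta_y+\partial_\tau^2$ in the sense of distributions, and so is $U$. By Weyl's lemma $U$ is harmonic, hence real analytic.
\end{proof}

In particular, on compact subsets of $\DD\times\DD$,
\begin{equation}\label{eq:Kbounds}
|K(x,y)|\leqslant C|x-y|^{-\alpha},\qquad|\nabla K(x,y)|\leqslant C|x-y|^{-1-\alpha}.
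\end{equation}
Since $\alpha<1$, for every domain $D\Subset\DD$ the stream function $\psi_D\triangleq\int_DK(\cdot,y)\,\dd y$ belongs to $C^1(\DD)$ and can be differentiated under the integral sign. We also record that, for $\rho,\rho'\geqslant0$ and $|\eta|\leqslant\pi$,
\begin{equation}\label{eq:chord}
|\rho-\rho'e^{i\eta}|=\Big((\rho-\rho')^2+4\rho\rho'\sin^2\tfrac\eta2\Big)^{\frac12}\geqslant(\rho+\rho')\big|\sin\tfrac\eta2\big|\geqslant(\rho+\rho')\tfrac{|\eta|}\pi .
\end{equation}

\subsection{Bessel functions}
The following facts are classical \cite{Wat}. For each integer $n\geqslant0$, the functions
\[
\phi_{n,k}(\rho)\triangleq\frac{\sqrt2\,J_n(x_{n,k}\rho)}{J_{n+1}(x_{n,k})},\qquad k\geqslant1,
\]
form an orthonormal basis of $L^2((0,1),\rho\,\dd\rho)$, and $\phi_{n,k}(\rho)e^{in\theta}$ is a Dirichlet eigenfunction of $-\Delta$ with eigenvalue $x_{n,k}^2$. Furthermore,
\begin{equation}\label{eq:bessel}
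|J_n(x)|\leqslant C_nx^{-\frac12}\quad(x>0),\qquad x_{n,k}\sim k\pi,\qquad J_{n+1}^2(x_{n,k})\sim\frac2{\pi x_{n,k}}\quad(k\to\infty).
\end{equation}
Thus $|\phi_{n,k}(\rho)|\leqslant C_n\rho^{-1/2}$ uniformly in $k$.

\begin{lemma}\label{lem:modes}
For every integer $n\geqslant0$ and all $\rho,\rho'\in(0,1)$,
\[
\int_{-\pi}^\pi K(\rho,\rho'e^{i\eta})\cos(n\eta)\,\dd\eta=\sum_{k\geqslant1}x_{n,k}^{\alpha-2}\phi_{n,k}(\rho)\phi_{n,k}(\rho').
\]
\end{lemma}

\begin{proof}
Consider the operator induced by $(-\Delta)^{-1+\frac\alpha2}$ on functions of the form $f(\rho)e^{in\theta}$. The left side is its kernel with respect to $\rho'\,\dd\rho'$, by the invariance of $K$. The right side is also its kernel, by the definition of the spectral power. Both sides are continuous on $(0,1)^2$: the left by \eqref{eq:Kbounds}, \eqref{eq:chord} and dominated convergence, and the right because its terms are $O\big(k^{\alpha-2}(\rho\rho')^{-1/2}\big)$. Hence they agree everywhere.
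\end{proof}

\subsection{A Wiener algebra}
For a real function $f=\sum_{n\in\ZZ}\widehat f(n)e^{in\theta}$ and $0<\delta\leqslant2$, put
\[
\|f\|_\delta\triangleq\sum_{n\in\ZZ}(1+\delta|n|)e^{|n|}|\widehat f(n)|,\qquad\|f\|\triangleq\|f\|_2,\qquad\cA\triangleq\{f:\|f\|<\infty\}.
\]
Elements of $\cA$ are real analytic, and $\cA$ embeds continuously in $C^{2-\alpha}(\TT)$. The weights are submultiplicative, so $\cA$ is a Banach algebra for each of these norms:
\begin{equation}\label{eq:algebra}
\|fg\|_\delta\leqslant\|f\|_\delta\|g\|_\delta,\qquad\sup|f|\leqslant\|f\|_\delta\leqslant\|f\|\leqslant\frac2\delta\|f\|_\delta .
\end{equation}

We use the standard properties of analytic maps between Banach spaces \cite[Chapter 4]{BT03}. If $P_d$ are $d$-linear maps of norm at most $C^{d+1}$, then $\sum_dP_d(f,\dots,f)$ is analytic near $0$. Compositions of analytic maps are analytic. Finally, the implicit function theorem holds in this class: if $\mathcal G(s,p)$ is analytic near $(0,p_0)$, $\mathcal G(0,p_0)=0$ and $\partial_p\mathcal G(0,p_0)$ is an isomorphism, then there is an analytic curve $p(s)$, defined near $s=0$, with $p(0)=p_0$ and $\mathcal G(s,p(s))=0$.

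\section{The boundary equation}\label{sec:boundary}

Let $r\in\cA$ be small and let $D=\{\rho e^{i\theta}:0\leqslant\rho<R(\theta)\}\Subset\DD$, so that $\Psi(r)(\theta)=\psi_D(R(\theta)e^{i\theta})$. Since $K$ is rotation invariant, the velocity generated by $\mathbf 1_{e^{i\Omega t}D}$, seen in the frame rotating with angular velocity $\Omega$, is
\[
-\nabla^\perp\varphi,\qquad\varphi\triangleq\psi_D+\tfrac\Omega2|x|^2\in C^1(\DD).
\]
On $\partial D$ we have $\varphi=\Psi(r)+\Omega r+\frac12\Omega b^2$. So \eqref{eq:F} says that $\varphi$ is constant on $\partial D$. In that case Green's formula gives $\int_D\nabla^\perp\varphi\cdot\nabla\chi\,\dd x=0$ for every test function $\chi$, which means that $\mathbf 1_{e^{i\Omega t}D}$ is a weak solution of \eqref{eq:gSQG}. It therefore suffices to solve \eqref{eq:F}.

In the integral defining $\Psi$, replace $\eta$ by $\theta+\eta$, substitute $\rho=\sigma R(\theta+\eta)$, and rotate both arguments of $K$ by $-\theta$. With $w=\sigma e^{i\eta}$, $|\eta|\leqslant\pi$, and the area element $\dd w=\sigma\,\dd\sigma\,\dd\eta$, we obtain
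\begin{equation}\label{eq:fixed}
\Psi(r)(\theta)=\int_\DD R(\theta+\eta)^2\,K\big(R(\theta),R(\theta+\eta)w\big)\,\dd w .
\end{equation}
This formula shows that $\Psi$ commutes with translations in $\theta$. As $K(\bar x,\bar y)=K(x,y)$, it also commutes with the reflection $\theta\mapsto-\theta$. In particular, $\Psi(0)$ is a constant.

\section{Regularity and linearization of the functional}\label{sec:reg}

For $0<\rho<1$, let $\psi_0(\rho)\triangleq\int_{b\DD}K(\rho,y)\,\dd y$ be the radial profile of the stream function of $\mathbf 1_{b\DD}$.

\begin{proposition}\label{prop:analytic}
The map $\Psi$ is analytic from a neighbourhood of $0$ in $\cA$ to $\cA$, and
\begin{equation}\label{eq:lin}
\Psi'(0)h(\theta)=\frac{\psi_0'(b)}b\,h(\theta)+\int_{-\pi}^\pi K(b,be^{i\eta})\,h(\theta+\eta)\,\dd\eta .
\end{equation}
\end{proposition}

\begin{proof}
By the binomial series, $r\mapsto f\triangleq R-b$ is analytic near $0$ in $\cA$, with differential $h\mapsto h/b$ at $0$. So we may regard \eqref{eq:fixed} as a function of $f$.

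\smallskip
\noindent\textbf{Step 1: expansion of the integrand.} For $w=\sigma e^{i\eta}\in\DD\setminus\{0\}$, set
\[
\delta\triangleq|1-w|\in(0,2),\qquad\zeta\triangleq\frac{\delta w}{1-w}\in\DD,
\]
and define three linear operators, depending on $w$, by
\[
T_1f\triangleq f,\qquad T_2f\triangleq f(\cdot+\eta),\qquad T_3f\triangleq\frac{f(\cdot+\eta)-f}\delta .
\]
We have
\[
R(\theta)-R(\theta+\eta)w=(1-w)\big(R(\theta)-\zeta\,T_3f(\theta)\big).
\]
By Lemma \ref{lem:kernel}, the integrand of \eqref{eq:fixed} therefore equals $\delta^{-\alpha}\Phi(T_1f,T_2f,T_3f;w,\zeta,\delta^\alpha)$, where, for $z\in\RR^3$,
\[
\Phi(z;w,\zeta,\lambda)\triangleq(b+z_2)^2\Big(c_\alpha|b+z_1-\zeta z_3|^{-\alpha}-\lambda H\big(b+z_1,(b+z_2)w\big)\Big).
\]
Because $0<b<1$, the function $\Phi$ is real analytic in all its arguments, taken as independent variables, near the compact set $\{z=0,\ |w|\leqslant1,\ |\zeta|\leqslant1,\ 0\leqslant\lambda\leqslant2\}$. By compactness, there is a constant $M$ independent of $w$ such that, for $\max_j|z_j|<1/M$,
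\begin{equation}\label{eq:taylor}
\Phi(z;w,\zeta,\delta^\alpha)=\sum_{\beta\in\mathbb N^3}a_\beta(w)z^\beta,\qquad|a_\beta(w)|\leqslant M^{|\beta|+1},
\end{equation}
and the coefficients $a_\beta$ are continuous in $w$.

\smallskip
\noindent\textbf{Step 2: integration of the series.} By \eqref{eq:chord} we have $|\eta|\leqslant\pi\delta$. Hence
\[
(1+\delta|n|)\frac{|e^{in\eta}-1|}\delta\leqslant\frac{|n||\eta|}\delta+2|n|\leqslant3(1+2|n|),
\]
and consequently
\begin{equation}\label{eq:T}
\|T_jf\|_\delta\leqslant3\|f\|,\qquad j=1,2,3 .
\end{equation}
Thus \eqref{eq:taylor} applies at $z=(T_1f,T_2f,T_3f)(\theta)$, for all $w$ and $\theta$, as soon as $\|f\|$ is small. We estimate products in the norm $\|\cdot\|_\delta$, and return to $\|\cdot\|$ only once, at the cost of one factor $2/\delta$. For $|\beta|=d$ and any $j_1,\dots,j_d\in\{1,2,3\}$, the bounds \eqref{eq:algebra}, \eqref{eq:taylor} and \eqref{eq:T} give
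\[
\big\|\delta^{-\alpha}a_\beta(w)\,T_{j_1}f_1\cdots T_{j_d}f_d\big\|\leqslant\frac{2M(3M)^d}{|1-w|^{1+\alpha}}\,\|f_1\|\cdots\|f_d\| .
\]
The function inside the norm is continuous in $w\in\DD\setminus\{0\}$ with values in $\cA$. The right side is integrable over $\DD$, since $1+\alpha<2$. There are at most $3^d$ multi-indices of length $d$. We may therefore integrate term by term, and we find
\[
\Psi(r)=\sum_{d\geqslant0}P_d(f,\dots,f),
\]
where $P_d:\cA^d\to\cA$ is $d$-linear with norm at most $C(9M)^d$. This proves that $\Psi$ is analytic.

\smallskip
\noindent\textbf{Step 3: the linear term.} By construction, $P_1f$ is the integral of the part of the integrand of \eqref{eq:fixed} that is linear in $f$. That is,
\[
P_1f(\theta)=f(\theta)\int_\DD b^2\,\partial_{x_1}K(b,bw)\,\dd w+\int_\DD f(\theta+\eta)\,\partial_v\big[v^2K(b,vw)\big]_{v=b}\,\dd w ,
\]
and both integrals converge absolutely by \eqref{eq:Kbounds}. The first one equals $\psi_0'(b)$. For the second, note that
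\[
\sigma\,\partial_v\big[v^2K(b,v\sigma e^{i\eta})\big]_{v=b}=b\,\partial_\sigma\big[\sigma^2K(b,b\sigma e^{i\eta})\big].
\]
For $\eta\neq0$, the integral of this expression over $\sigma\in(0,1)$ is $bK(b,be^{i\eta})$. Since $\Psi'(0)h=P_1(h/b)$, we obtain \eqref{eq:lin}.
\end{proof}

\section{Spectral study}\label{sec:spec}

\subsection{Monotonicity of the frequencies}

\begin{proposition}\label{prop:spec}
The following statements hold.
\begin{enumerate}
\item[(i)] For every $n\geqslant1$, we have $\Psi'(0)\cos(n\theta)=-\Omega_n\cos(n\theta)$.
\item[(ii)] The sequence $(\Omega_n)_{n\geqslant1}$ is bounded and strictly increasing.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{(i)} The function $K(b,be^{i\eta})$ is even in $\eta$. By \eqref{eq:lin} and Lemma \ref{lem:modes}, the operator $\Psi'(0)$ multiplies $\cos(n\theta)$ by $\psi_0'(b)/b+\Lambda_n$, where
\[
\Lambda_n\triangleq\sum_{k\geqslant1}x_{n,k}^{\alpha-2}\phi_{n,k}(b)^2=2\sum_{k\geqslant1}x_{n,k}^{\alpha-2}\frac{J_n^2(x_{n,k}b)}{J_{n+1}^2(x_{n,k})}<\infty .
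\]
Next, integrate the identity of Lemma \ref{lem:modes} with $n=0$ against $\rho'\,\dd\rho'$ on $(0,b)$. Using $(xJ_1(x))'=xJ_0(x)$, we get
\[
\psi_0(\rho)=2b\sum_{k\geqslant1}x_{0,k}^{\alpha-3}\frac{J_1(x_{0,k}b)J_0(x_{0,k}\rho)}{J_1^2(x_{0,k})}.
\]
Recall that $J_0'=-J_1$. By \eqref{eq:bessel}, the terms of the differentiated series are $O(k^{\alpha-2})$ uniformly near $\rho=b$. Hence $-\psi_0'(b)/b$ is the first term of \eqref{eq:Omega}, and
\begin{equation}\label{eq:OmLam}
\Omega_n=-\frac{\psi_0'(b)}b-\Lambda_n .
\end{equation}

\textbf{(ii)} By \eqref{eq:OmLam}, it suffices to show that $0<\Lambda_{n+1}<\Lambda_n$. Formula \eqref{eq:stieltjes} and Tonelli's theorem give
\begin{equation}\label{eq:super}
\Lambda_n=\kappa\int_0^\infty\mu^{\alpha-1}g_n(\mu)\,\dd\mu,\qquad g_n(\mu)\triangleq\sum_{k\geqslant1}\frac{\phi_{n,k}(b)^2}{x_{n,k}^2+\mu^2}.
\end{equation}
Fix $\mu>0$ and consider the quadratic forms
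\[
Q_n(f)\triangleq\int_0^1\Big(f'(\rho)^2+\Big(\frac{n^2}{\rho^2}+\mu^2\Big)f(\rho)^2\Big)\rho\,\dd\rho,\qquad n\geqslant1 .
\]
They are all finite on the same space $\mathcal H$, consisting of the real, locally absolutely continuous functions on $(0,1]$ with $f(1)=0$ and $Q_1(f)<\infty$. For each $n\geqslant1$, the space $\mathcal H$ is the set of real $f$ for which $v=f(\rho)e^{in\theta}$ lies in $H_0^1(\DD)$, and then $2\pi Q_n(f)=\int_\DD(|\nabla v|^2+\mu^2|v|^2)\,\dd x$. Hence the functions $(x_{n,k}^2+\mu^2)^{-1/2}\phi_{n,k}$, $k\geqslant1$, form an orthonormal basis of the Hilbert space $(\mathcal H,Q_n)$.

The linear form $f\mapsto f(b)=-\int_b^1f'\,\dd\rho$ is nonzero and bounded on this space. By Parseval's identity, its squared norm is $g_n(\mu)$. In other words,
\[
g_n(\mu)=\max_{f\in\mathcal H\setminus\{0\}}\frac{f(b)^2}{Q_n(f)}>0 .
\]
Let $f$ be a maximizer for the index $n+1$. Then $f(b)\neq0$ and $Q_{n+1}(f)>Q_n(f)$, so
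\[
g_{n+1}(\mu)=\frac{f(b)^2}{Q_{n+1}(f)}<\frac{f(b)^2}{Q_n(f)}\leqslant g_n(\mu).
\]
Inserting this into \eqref{eq:super} gives $0<\Lambda_{n+1}<\Lambda_n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Introduce the closed subspaces
\[
X\triangleq\Big\{\sum_{n\geqslant1}h_n\cos(nm\theta)\in\cA\Big\},\qquad Z\triangleq\{h\in X:h_1=0\},
\]
and let $\Pi$ be the projection of $\cA$ that removes the mean value. By Proposition \ref{prop:analytic} and the symmetries noted in Section \ref{sec:boundary}, $\Pi\Psi$ is an analytic map from a neighbourhood of $0$ in $X$ to $X$, and $\Pi\Psi(0)=0$. For $r\in X$, equation \eqref{eq:F} is equivalent to $\Omega r+\Pi\Psi(r)=0$.

We look for $r=s(\cos(m\theta)+h)$ with $h\in Z$, and set
\[
\mathcal G(s,\Omega,h)\triangleq\Omega\big(\cos(m\theta)+h\big)+\frac1s\,\Pi\Psi\big(s(\cos(m\theta)+h)\big).
\]
The function that is divided by $s$ is analytic in $(s,h)$ and vanishes at $s=0$. So $\mathcal G$ extends to an analytic map from a neighbourhood of $(0,\Omega_m,0)$ in $\RR\times\RR\times Z$ to $X$. By Proposition \ref{prop:spec}(i),
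\[
\mathcal G(0,\Omega,h)=(\Omega-\Omega_m)\cos(m\theta)+\sum_{n\geqslant2}(\Omega-\Omega_{nm})h_n\cos(nm\theta).
\]
This vanishes at $(\Omega,h)=(\Omega_m,0)$, and its differential in $(\Omega,h)$ at that point is
\[
(\xi,h)\longmapsto\xi\cos(m\theta)+\sum_{n\geqslant2}(\Omega_m-\Omega_{nm})h_n\cos(nm\theta).
\]
By Proposition \ref{prop:spec}(ii), the multipliers are bounded and satisfy
\[
|\Omega_m-\Omega_{nm}|\geqslant\Omega_{2m}-\Omega_m>0,\qquad n\geqslant2 .
\]
The norm of $X$ is a weighted $\ell^1$ norm of the coefficients, so this differential is an isomorphism from $\RR\times Z$ onto $X$.

The implicit function theorem now yields an analytic curve $s\mapsto(\Omega(s),h_s)$ with $\Omega(0)=\Omega_m$, $h_s=0$ at $s=0$, and $\mathcal G(s,\Omega(s),h_s)=0$. On a sufficiently small interval $(-a,a)$ we have $\|h_s\|\leqslant C|s|$. Then $r_s\triangleq s(\cos(m\theta)+h_s)$ solves \eqref{eq:F} and satisfies \eqref{eq:expansion}. It depends analytically on $s$ in $\cA$, hence also in $C^{2-\alpha}(\TT)$. The function $r_s$ is real analytic and $\frac{2\pi}m$-periodic, and it is nonconstant for $s\neq0$. By Section \ref{sec:boundary}, it describes a non-radial $m$-fold symmetric V-state with angular velocity $\Omega(s)$. \qed

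\end{document}
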